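# Online Commodity Taxation: Adaptive Grids Give Optimal Regret

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a policymaker who repeatedly taxes $k$ goods in order to maximize a weighted sum of public revenue and private welfare. Individuals have arbitrary quasi-linear utilities, and only their purchases are observed. Cesa-Bianchi, Colomboni and Kasy (2025) solved the case of one good, and left upper and lower regret bounds for this multi-good Ramsey model open.

We show that the minimax regret is $\tilde\Theta(k\,T^{(k+1)/(k+2)})$ for every welfare weight below one and all sufficiently large $T$. The upper bound holds against adversarial individuals, needs no continuity of demand, and is attained in polynomial time. The lower bound holds for i.i.d. individuals with concave utilities. Our main tool is a grid of tax vectors that is finer where demand changes faster, extending the adaptive grid of Lunghi, Castiglioni and Marchesi (2025) to many dimensions. For $k\ge2$, no grid of comparable size that is fixed in advance approximates the optimum as well. Finally, when individuals are i.i.d. and expected welfare is concave, we obtain regret $\tilde O(\mathrm{poly}(k)\sqrt T)$.

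## 1 Introduction

Choosing taxes on several goods is one of the oldest problems in public finance (Ramsey, 1927). A tax raises revenue, lowers the utility of those who pay it, and shifts demand toward other goods. The classical theory balances these effects under the assumption that demand is known.

Cesa-Bianchi, Colomboni and Kasy (2025) drop this assumption and study taxation as a regret minimization problem. At each round $t$, the policymaker posts a tax vector $x_t\in[0,1]^k$, and a new individual buys a bundle $G_t(x_t)\in[0,1]^k$. The resulting *social welfare* is
$$U_t(x_t)=\langle x_t,G_t(x_t)\rangle+\lambda\,v_t(x_t),$$
where $v_t$ is the individual's indirect utility and $\lambda$ is the weight placed on it. Purchases are observed, while utility is not. Hence, the policymaker does not even have bandit feedback.

For one good with binary demand, those authors prove that the minimax regret is $\tilde\Theta(T^{2/3})$, in both the stochastic and the adversarial case. They also obtain $\tilde O(\sqrt T)$ regret in the stochastic case with concave welfare. For $k$ goods, they formulate the model and sketch an algorithm, and they leave regret bounds to future research. To our knowledge, the question has remained open.

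The one-good analysis does not carry over. With one good, rounding a tax down can only increase demand, so a uniform grid loses little. With two goods, an arbitrarily small rounding can move all the demand from a heavily taxed good to a lightly taxed one.

In this paper, we settle the question. Our starting point is an idea of Lunghi, Castiglioni and Marchesi (2025) for two-sided markets: when feedback reveals where the probability mass lies, a grid adapted to that mass can replace a smoothness assumption. In taxation, the purchased bundle supplies the required information.

### 1.1 Our Results and Techniques

Our first result is an algorithm with regret at most
$$76\,k\,T^{\frac{k+1}{k+2}}(\ln T)^{\frac1{k+2}}$$
against any sequence of individuals (Theorem 1). It has three components.

The first is a decomposition of welfare. Revenue is observed at the posted taxes. Private welfare is, up to a small error, a sum of demands along a path in a coarse grid. Different tax vectors share these paths, so occasional uniform probing covers all of them at once.

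The second is an adaptive grid. Instead of spacing the taxes $x$ evenly, we space the vectors $x-\bar G(x)$ evenly, where $\bar G$ is a reference demand. This yields $K^k$ points with error $O(k/K)$. By contrast, a fixed grid with this error needs order $K^{2k-1}$ points (Proposition 1). Crucially, the grid tolerates a wrong reference: the additional error is bounded by a discrepancy in demand *at the grid point itself*, which is observed when that point is played (Lemma 3).

The third deals with the fact that an adversary has no true demand to which the grid could adapt. We adapt it to the average demand of the least favorable mixture of individuals, and use the minimax theorem to obtain an exponential weights algorithm.

Our second result is a lower bound of $c(1-\lambda)\,k\,T^{(k+1)/(k+2)}$ for an absolute constant $c>0$ (Theorem 2). For fixed $\lambda<1$, the two bounds match in both $k$ and $T$, up to a factor $O((\ln T)^{1/(k+2)})$.

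Our third result extends the $\tilde O(\sqrt T)$ bound for concave welfare to any number of goods (Theorem 3).

**Table 1.** Comparison with prior work. The weight $\lambda\in(0,1)$ is fixed.

| | goods | individuals | welfare | regret |
|---|---|---|---|---|
| Cesa-Bianchi et al. (2025) | $1$ | i.i.d. or adversarial | any | $\tilde\Theta(T^{2/3})$ |
| | $1$ | i.i.d. | concave | $\tilde O(\sqrt T)$ |
| | $k$ | adversarial | any | open |
| **This paper** | $k$ | i.i.d. or adversarial | any | $\tilde\Theta(k\,T^{(k+1)/(k+2)})$ |
| | $k$ | i.i.d. | concave | $\tilde O(\mathrm{poly}(k)\sqrt T)$ |

### 1.2 Further Related Works

**Online learning in markets.** Estimating an unobserved surplus by probing at random prices is an idea from bilateral trade (Cesa-Bianchi et al., 2024). It is also used by Cesa-Bianchi et al. (2025) and Lunghi et al. (2025). The grid of the latter paper is the union of a uniform grid and empirical quantiles, which is specific to one price dimension and i.i.d. valuations. Castiglioni et al. (2026) build adaptive partitions for multi-dimensional CDFs, but demand for general bundles is not a CDF. Roth et al. (2020) maximize total surplus over many goods. Their objective gives revenue no extra weight, and they solve it by convex optimization.

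**Online contract design.** The closest work in terms of technique concerns contracts. With $m$ outcomes, Zhu et al. (2023) obtain regret $\tilde O(T^{1-1/(2m+1)})$ through a fixed discretization. Ai, Simchi-Levi and Zhong (2026) obtain the optimal rate $\tilde\Theta(T^{m/(m+1)})$ in the stochastic model, through a Lipschitz parametrization of the agent's monotone response. The parametrization behind our grid is of the same kind, and goes back to Minty (1962). In contract design the principal observes the realized payoff. Here part of the payoff is never observed, and demand can change arbitrarily between rounds.

**Information ratio and minimax duality.** The counting step in Lemma 4 follows Russo and Van Roy (2016). Turning such a Bayesian inequality into an adversarial algorithm is the *exploration by optimization* method (Lattimore and Szepesvári, 2020; Lattimore and György, 2021; Foster et al., 2022). We give a self-contained version. The lower bound follows the hidden-bump scheme of Kleinberg and Leighton (2003), with bumps that must be generated by rational individuals.

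## 2 Repeated Commodity Taxation With Many Goods

There are $k$ goods and $T$ rounds. The individual of round $t$ has an upper semicontinuous utility $u_t:[0,1]^k\to\mathbb R$, net of pre-tax prices. Facing taxes $x\in[0,1]^k$, the individual buys
$$G_t(x)\in\arg\max_{y\in[0,1]^k}\{u_t(y)-\langle x,y\rangle\},$$
with arbitrary tie-breaking. *Private welfare* is
$$v_t(x):=\max_y\{u_t(y)-\langle x,y\rangle\}-\max_y u_t(y),$$
so that $v_t(0)=0$. This normalization does not affect regret. For a known $\lambda\in[0,1)$, *social welfare* is
$$U_t(x):=\langle x,G_t(x)\rangle+\lambda v_t(x)\in[-k,k].$$
The case $\lambda\ge1$ is trivial, since zero taxes are then optimal.

The bundle $G_t(x)$ remains available when taxes change to $x'$. Therefore
$$v_t(x')\ge v_t(x)-\langle G_t(x),x'-x\rangle. \tag{1}$$
It follows that $v_t$ is convex and coordinatewise nonincreasing, and that
$$|v_t(x)-v_t(x')|\le\|x-x'\|_1,\qquad \langle G_t(x)-G_t(x'),x-x'\rangle\le0. \tag{2}$$
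We write $\|\cdot\|$ for the Euclidean norm and $e_j$ for the $j$-th unit vector.

### 2.1 Learning Problems

**Feedback.** At round $t$, the learner posts $x_t\in[0,1]^k$ and observes only $G_t(x_t)$.

**Performance measure.** The regret is
$$R_T:=\sup_{x\in[0,1]^k}\mathbb E\Big[\sum_{t=1}^T\big(U_t(x)-U_t(x_t)\big)\Big].$$

**Environments.** In the *adversarial* setting, the sequence of individuals is arbitrary. In the *stochastic* setting, individuals are drawn i.i.d. from an unknown distribution. Upper bounds for the first setting apply to the second, and lower bounds for the second apply to the first.

## 3 Decomposition of Social Welfare

We first express welfare in terms of demand alone. Fix an integer $K\ge2$, and define the *coarse grid*
$$\mathcal C:=\{0,1/K,\dots,(K-1)/K\}^k.$$
For $x\in[0,1]^k$, let $\lfloor x\rfloor$ be the largest point of $\mathcal C$ below $x$. Consider the path from $0$ to $\lfloor x\rfloor$ that raises the first coordinate, then the second, and so on, in steps of $1/K$. Let $\mathcal P(x)$ be the set of pairs $(c,j)$ such that this path steps from $c$ to $c+e_j/K$. For a function $G$ with values in $\mathbb R^k$, define
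$$L(x;G):=\frac1K\sum_{(c,j)\in\mathcal P(x)}G_j(c),\qquad W(x;G):=\langle x,G(x)\rangle-\lambda L(x;G),$$
$$\Lambda(G):=\Big(\frac kK\sum_{c\in\mathcal C}\|G(c)\|^2\Big)^{1/2}.$$
Both $L$ and $W$ are linear in $G$. If $G$ has values in $[0,1]^k$, then $L\in[0,k]$ and $W\in[-k,k]$.

**Lemma 1.** *For every $t$ and $x$, we have $|v_t(x)+L(x;G_t)|\le k/K$, and hence $|U_t(x)-W(x;G_t)|\le k/K$. Moreover, every $\Delta:\mathcal C\to\mathbb R^k$ satisfies $|L(x;\Delta)|\le\Lambda(\Delta)$ for all $x$.*

The second statement controls the error in private welfare at all tax vectors simultaneously. The factor $1/K$ inside $\Lambda$ will allow us to probe $\mathcal C$ in only a $1/K$ fraction of the rounds.

## 4 From Continuous to Discrete Taxes

Private welfare is Lipschitz, but revenue is not even continuous. We show that this makes fixed grids too large, and then build an adaptive one.

### 4.1 Fixed Grids Are Too Large

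**Proposition 1.** *Fix $k\ge2$ and $\lambda\in[0,1)$. There is $c>0$, depending only on $k$ and $\lambda$, with the following property. For every $\epsilon\in(0,c)$ and every $S\subset[0,1]^k$ with $|S|\le c\,\epsilon^{-(2k-1)}$, some individual has $U(x)\le\sup U-\epsilon$ for all $x\in S$.*

Thus, the usual guarantee $\epsilon T+\sqrt{|S|T}$ for a bandit algorithm on a fixed grid cannot be better than order $T^{2k/(2k+1)}$. For $k\ge2$, this exceeds our target rate.

### 4.2 An Adaptive Grid for Welfare

All taxes that we post lie in the *fine grid*
$$\mathcal X:=\{0,1/K^2,2/K^2,\dots,1\}^k\supset\mathcal C.$$
The regret will depend only logarithmically on $|\mathcal X|$.

We represent a comparator by a nearby point $a\in\mathcal X$, together with the bundle $y$ bought at the comparator. This bundle may be very different from the one bought at $a$.

**Definition 1.** A *scenario* for $a\in\mathcal X$ is a pair $(G,y)$, with $G:\mathcal X\to[0,1]^k$ and $y\in[0,1]^k$, such that for all $x\in\mathcal X$
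$$\langle G(x)-y,x-a\rangle\le k/K^2, \tag{S1}$$
$$L(x;G)-L(a;G)\le\|x-a\|_1+2k/K. \tag{S2}$$
Its *value* is $W^*(a;G,y):=\langle a,y\rangle-\lambda L(a;G)$.

The scenarios for $a$ form a polytope $\mathcal S_a$, which contains $(0,0)$.

**Lemma 2.** *Let $x^*\in[0,1]^k$, and let $a\in\mathcal X$ satisfy $\|a-x^*\|_\infty\le1/K^2$. For every $t$, the pair $(G_t|_{\mathcal X},G_t(x^*))$ belongs to $\mathcal S_a$. Moreover, for all $x\in\mathcal X$,*
$$U_t(x^*)-U_t(x)\le W^*(a;G_t,G_t(x^*))-W(x;G_t)+4k/K.$$

We now build the grid. For $p\in[0,1]^k$, let $\rho_p$ be the distribution on $\mathcal X$ that rounds each coordinate of $p$, independently and without bias, to an adjacent multiple of $1/K^2$. Write $G[p]:=\mathbb E_{x\sim\rho_p}G(x)$, which is continuous in $p$.

Partition $[-1,1]^k$ into $K^k$ cubes of side $2/K$, and let $\mathcal Z$ be the set of their centers, called *labels*. Let $\Pi$ be the Euclidean projection onto $[0,1]^k$.

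**Definition 2.** Given a reference $\bar G:\mathcal X\to[0,1]^k$, a *grid adapted to $\bar G$* is a family $(p_z)_{z\in\mathcal Z}$ such that
$$p_z=\Pi\big(z+\bar G[p_z]\big).$$

Such points exist by Brouwer's theorem. Away from the boundary, the condition reads $p_z-\bar G[p_z]=z$.

For one good with binary demand, $\bar G$ is the survival function of the valuation. Consecutive interior grid points then differ by at most $2/K$ in both tax and probability mass. This is the property that Lunghi et al. (2025) obtain by merging quantiles with a uniform grid.

The next lemma is the core of the paper. It assumes no relation between the reference $\bar G$ and the actual demand $G$.

**Lemma 3.** *Let $(p_z)$ be adapted to $\bar G$, let $(G,y)\in\mathcal S_a$, and let $\Delta:=G-\bar G$. If $z$ is a label nearest to $a-y$, then*
$$W^*(a;G,y)-\mathbb E_{x\sim\rho_{p_z}}W(x;\bar G)\le\frac{13k}K+4\sqrt k\,\|\Delta[p_z]\|+\Lambda(\Delta).$$

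In words, a comparator can beat the reference value of its grid point only if demand differs from the reference at that grid point or on $\mathcal C$.

## 5 Achieving Optimal Regret Against Arbitrary Individuals

### 5.1 Playing Against a Known Mixture

Suppose that $a$ is drawn from a known distribution $\nu$, and that each $a$ comes with a known scenario. We adapt the grid to the average demand, and play each label with the probability that the comparator falls in it. With probability $1/K$, we probe $\mathcal C$ uniformly instead. Then either the regret is small, or the observed demand is informative about $a$.

**Lemma 4.** *Let $\nu$ be a distribution on $\mathcal X$, let $(G_a,y_a)\in\mathcal S_a$ for every $a$, and let $\bar G:=\mathbb E_{a\sim\nu}G_a$. There is a distribution $\pi$ on $\mathcal X$ such that*
$$\mathbb E_{a\sim\nu}W^*(a;G_a,y_a)-\mathbb E_{x\sim\pi}W(x;\bar G)\le\frac{15k}K+7\sqrt{kK^kJ},$$
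*where $J:=\mathbb E_{a\sim\nu}\mathbb E_{x\sim\pi}\|G_a(x)-\bar G(x)\|^2$.*

### 5.2 A Regret-Minimizing Algorithm

The algorithm keeps a distribution $q$ over $\mathcal X$. It compresses each observed bundle $G(x)$ into a *signal* $o=(j,b)$. Here $j$ is uniform in $\{1,\dots,k\}$, and $b$ is Bernoulli with mean $1/4+G_j(x)/2$. Let $P_G(o\mid x)$ be the law of the signal, which is affine in $G$.

At each round, the algorithm chooses a distribution $\pi$ on $\mathcal X$ and a table of numbers $\theta(x,o,a)\in[-\ln4,0]$. The table defines the *score*
$$\sigma_{q,\theta}(x,o,a):=\theta(x,o,a)-\ln\sum_{a'\in\mathcal X}q(a')e^{\theta(x,o,a')}.$$
Set $\eta:=1/(3kK^{k+1})$. For $(G,y)\in\mathcal S_a$, define
$$\Phi_q(\pi,\theta;a,G,y):=W^*(a;G,y)-\mathbb E_{x\sim\pi}W(x;G)-\frac1\eta\,\mathbb E_{x\sim\pi}\,\mathbb E_{o\sim P_G(\cdot\mid x)}\,\sigma_{q,\theta}(x,o,a).$$
This is the regret against $a$, minus a reward for raising the weight of $a$.

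**Lemma 5.** *For every distribution $q$ on $\mathcal X$,*
$$\min_{\pi,\theta}\ \max_{a\in\mathcal X,\ (G,y)\in\mathcal S_a}\Phi_q(\pi,\theta;a,G,y)\le24k/K.$$
*A pair $(\pi,\theta)$ whose maximum is at most $25k/K$ can be computed with $\mathrm{poly}(|\mathcal X|)$ arithmetic operations.*

**Algorithm 1: Regret Minimizer for Commodity Taxation**

1. Set $K\leftarrow\lfloor(T/\ln T)^{1/(k+2)}\rfloor$. If $K=1$, post arbitrary taxes in every round.
2. Otherwise, let $q_1$ be uniform on $\mathcal X$, and for $t=1,\dots,T$:
   1. Compute $(\pi_t,\theta_t)$ as in Lemma 5, with $q=q_t$.
   2. Post $x_t\sim\pi_t$, observe $G_t(x_t)$, and draw the signal $o_t$.
   3. Set $q_{t+1}(a)\leftarrow q_t(a)\exp\big(\sigma_{q_t,\theta_t}(x_t,o_t,a)\big)$ for all $a\in\mathcal X$.

The definition of the score ensures that $q_{t+1}$ is a distribution. The adaptive grid enters through the dual of the problem solved in Step 2.1.

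**Theorem 1.** *For all $k\ge1$, $T\ge3$, $\lambda\in[0,1)$, and every sequence of individuals, Algorithm 1 guarantees*
$$R_T\le76\,k\,T^{\frac{k+1}{k+2}}(\ln T)^{\frac1{k+2}}.$$
*It uses $\mathrm{poly}(T,k)$ arithmetic operations.*

### 5.3 A Matching Lower Bound

**Theorem 2.** *There is an absolute constant $c>0$ such that the following holds for all $k\ge1$, $\lambda\in[0,1)$ and $T\ge(16\sqrt k)^{k+2}$. For every algorithm, there is a stochastic instance with concave utilities and unique optimal bundles on which*
$$R_T\ge c\,(1-\lambda)\,k\,T^{\frac{k+1}{k+2}}.$$

The proof starts from an isoelastic demand for which welfare is constant on $[1/2,1]^k$. It then hides a small bump in the indirect utility. Since the bump has compact support, it cannot be detected from elsewhere, even through private welfare.

## 6 Achieving $\sqrt T$ Regret With Concave Welfare

We now consider the stochastic setting, and assume that $U(x):=\mathbb E\,U_t(x)$ is concave. We reduce the problem to bandit convex optimization.

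**Fact 1** (Fokkema et al., 2024). *Let $f:[0,1]^k\to[0,1]$ be an unknown convex function. Suppose that a query $x$ returns $f(x)$ plus conditionally centered noise of magnitude at most $1$. There is an algorithm $\mathfrak A$ whose $n$ queries satisfy*
$$\mathbb E\sum_{i=1}^n\big(f(x_i)-\inf f\big)\le\mathrm{poly}(k,\ln(2n))\sqrt n.$$

We cannot feed $\mathfrak A$ with welfare directly. However, it is enough to estimate welfare up to an additive constant, so we can probe along the segment from the query to an *anchor*. If the anchor is nearly optimal, concavity makes these probes cheap. This parallels the dyadic search of Cesa-Bianchi et al. (2025), which probes within a shrinking interval.

**Algorithm 2: Regret Minimizer for Concave Welfare**

Set $c_0\leftarrow0$. For epochs $\ell=0,1,\dots$, until $T$ rounds have elapsed:

1. Start a new copy of $\mathfrak A$ with $2^\ell$ queries, and answer each query $x$ as follows.
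   1. Post $x$, and observe the bundle $y$.
   2. Post $c_\ell+\tau(x-c_\ell)$, with $\tau$ uniform on $[0,1]$, and observe the bundle $y'$.
   3. Return $(2k-Z)/(3k)$, where $Z:=\langle x,y\rangle-\lambda\langle x-c_\ell,y'\rangle$.
2. Let $c_{\ell+1}$ be the average of the queries of this epoch.

**Theorem 3.** *In the stochastic setting with concave expected welfare, Algorithm 2 guarantees $R_T\le\mathrm{poly}(k,\ln(2T))\sqrt T$.*

## 7 Open Problem: Indivisible Goods

Theorems 1 and 2 determine the minimax rate in the Ramsey model, where goods are divisible. Theorem 1 also covers individuals who must choose from $\{0,1\}^k$, but the instances in Theorem 2 use a continuum of bundles. We do not determine the exact exponent for indivisible goods when $k\ge2$. Our bounds also leave open whether the logarithmic factor is necessary, and how the regret behaves as $\lambda\to1$.

## A Proofs Omitted from Section 3

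**Proof of Lemma 1.** We drop the index $t$. For a step from $c$ to $c'=c+e_j/K$, applying (1) in both directions gives
$$-G_j(c)/K\le v(c')-v(c)\le-G_j(c')/K.$$
Along the steps in direction $j$, the differences $G_j(c)-G_j(c')$ telescope to at most $1$. Summing over the path and using $v(0)=0$, we get
$$0\le v(\lfloor x\rfloor)+L(x;G)\le k/K.$$
By monotonicity and (2), we also have $-k/K\le v(x)-v(\lfloor x\rfloor)\le0$. Adding the two displays of bounds proves the first statement.

The set $\mathcal P(x)$ has at most $kK$ distinct pairs. By Cauchy–Schwarz,
$$|L(x;\Delta)|\le\frac{\sqrt{kK}}K\Big(\sum_{c\in\mathcal C}\|\Delta(c)\|^2\Big)^{1/2}=\Lambda(\Delta).\qquad\square$$

## B Proofs Omitted from Section 4

**Proof of Proposition 1.** Implicit constants depend only on $k$ and $\lambda$. Take $\epsilon\le1/4$ and $x^\circ\in[1/2,1]^k$. Let
$$y^\circ:=(1/2,\dots,1/2),\qquad u^\circ:=\langle x^\circ,y^\circ\rangle\ge1/2.$$
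Let $w_1,\dots,w_{k-1}$ be an orthogonal basis of the hyperplane orthogonal to $x^\circ$, with $\|w_i\|=1/4$.

Consider the bundles $0$, $y^\circ$ and $(1-2\epsilon)y^\circ\pm w_i$, all of which lie in $[0,1]^k$. The individual has utility $\langle x^\circ,y\rangle$ for each of these bundles $y$, has utility $-1$ for all others, and breaks ties in favor of $y^\circ$. Up to an additive constant,
$$U(x)=(1-\lambda)\langle x,G(x)\rangle+\lambda\langle x^\circ,G(x)\rangle,$$
and $U(x^\circ)=u^\circ$.

Suppose that $U(x)>u^\circ-\epsilon$. If $G(x)\ne y^\circ$, comparison with the empty bundle gives
$$\langle x,G(x)\rangle\le\langle x^\circ,G(x)\rangle\le(1-2\epsilon)u^\circ\le u^\circ-\epsilon,$$
a contradiction. Hence $G(x)=y^\circ$.

Let $d:=x^\circ-x$, and let $s:=\langle d,y^\circ\rangle\ge0$ be the individual's surplus. Then $U(x)=u^\circ-(1-\lambda)s$, so $s=O(\epsilon)$. Since $y^\circ$ is preferred to $(1-2\epsilon)y^\circ\pm w_i$, we have $|\langle d,w_i\rangle|\le2\epsilon s$. Thus, the component of $d$ orthogonal to $x^\circ$ has norm $O(\epsilon^2)$. As $\langle x^\circ/\|x^\circ\|,y^\circ\rangle$ is bounded away from zero, it also follows that $\|d\|=O(\epsilon)$.

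For small $\epsilon$, the point $x^\circ$ therefore lies within $O(\epsilon)$ of $x$, and within $O(\epsilon^2)$ of the line through $0$ and $x$. For a fixed $x$, such points $x^\circ$ occupy volume $O(\epsilon^{2k-1})$. If $c$ is small enough, the regions associated with the points of $S$ cannot cover $[1/2,1]^k$. Any uncovered $x^\circ$ proves the claim. $\square$

**Proof of Lemma 2.** Drop the index $t$, and let $y:=G(x^*)$. By (2),
$$\langle G(x)-y,x-a\rangle\le\langle G(x)-y,x^*-a\rangle\le k/K^2,$$
which is (S1). By Lemma 1 and (2),
$$L(x;G)-L(a;G)\le v(a)-v(x)+2k/K\le\|x-a\|_1+2k/K,$$
which is (S2). Finally,
$$U(x^*)\le\langle a,y\rangle+\lambda v(a)+2k/K^2\le W^*(a;G,y)+3k/K,$$
while $U(x)\ge W(x;G)-k/K$. $\square$

**Proof of Lemma 3.** Write $p:=p_z$ and $D:=\Delta[p]$. All expectations are over $x\sim\rho_p$, so that $\|x-p\|_\infty\le1/K^2$.

Let $n:=p-z-\bar G[p]$. Since $p$ is the projection of $p-n$, we have $\langle n,b-p\rangle\ge0$ for all $b\in[0,1]^k$. Taking $b=a$ and $b=0$ gives
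$$\langle n,p-a\rangle\le0,\qquad\langle n,p\rangle\le0. \tag{3}$$

*Taxes and bundles are both close.* Define $s:=p-a$ and $r:=G[p]+n-y$. Averaging (S1) gives
$$\langle G[p]-y,p-a\rangle=\mathbb E\langle G(x)-y,x-a\rangle+\mathbb E\langle G(x)-y,p-x\rangle\le2k/K^2.$$
Together with (3), this yields $\langle r,s\rangle\le2k/K^2$.

By the definition of $n$, we have $s-r=z-(a-y)-D$. By the choice of $z$, we have $\|z-(a-y)\|\le\sqrt k/K$. Therefore
$$\|s\|^2+\|r\|^2=\|s-r\|^2+2\langle r,s\rangle\le\big(\|D\|+\sqrt k/K\big)^2+4k/K^2,$$
and so
$$\max\{\|s\|,\|r\|\}\le\|D\|+3\sqrt k/K. \tag{4}$$

*Revenue.* We have $y=\bar G[p]+D+n-r$, and both $\|p\|$ and $\|y\|$ are at most $\sqrt k$. By (3),
$$\langle a,y\rangle=\langle p,y\rangle-\langle s,y\rangle\le\langle p,\bar G[p]\rangle+\sqrt k\,\big(\|D\|+\|r\|+\|s\|\big).$$
Moreover, $\langle p,\bar G[p]\rangle\le\mathbb E\langle x,\bar G(x)\rangle+k/K^2$. Using (4), we obtain
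$$\langle a,y\rangle-\mathbb E\langle x,\bar G(x)\rangle\le3\sqrt k\,\|D\|+7k/K. \tag{5}$$

*Private welfare.* By (S2), Lemma 1 and (4),
$$\begin{aligned}\mathbb E\,L(x;\bar G)-L(a;G)&=\mathbb E\big[L(x;G)-L(a;G)\big]-\mathbb E\,L(x;\Delta)\\&\le\sqrt k\,\|s\|+k/K^2+2k/K+\Lambda(\Delta)\\&\le\sqrt k\,\|D\|+6k/K+\Lambda(\Delta).\end{aligned}$$
Multiplying by $\lambda\le1$ and adding (5) concludes the proof. $\square$

## C Proofs Omitted from Section 5

**Proof of Lemma 4.** Let $(p_z)$ be adapted to $\bar G$. Let $\Delta_a:=G_a-\bar G$, let $z_a$ be a label nearest to $a-y_a$, and let $\mu(z):=\nu(\{a:z_a=z\})$. Define
$$\pi_0:=\sum_{z\in\mathcal Z}\mu(z)\rho_{p_z},\qquad\pi:=\Big(1-\frac1K\Big)\pi_0+\frac1K\,\mathrm{Unif}(\mathcal C).$$
Since $|W|\le k$, replacing $\pi_0$ by $\pi$ costs at most $2k/K$. Averaging Lemma 3 over $a\sim\nu$, the left-hand side of the claim is at most
$$\frac{15k}K+4\sqrt k\;\mathbb E_a\|\Delta_a[p_{z_a}]\|+\mathbb E_a\Lambda(\Delta_a).$$

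For the first expectation, we apply Cauchy–Schwarz within each label and then across labels:
$$\begin{aligned}\mathbb E_a\|\Delta_a[p_{z_a}]\|&\le\sum_z\Big(\mu(z)\sum_{a:z_a=z}\nu(a)\|\Delta_a[p_z]\|^2\Big)^{1/2}\\&\le\Big(K^k\sum_z\mu(z)\,\mathbb E_a\|\Delta_a[p_z]\|^2\Big)^{1/2}\\&\le\Big(K^k\,\mathbb E_a\mathbb E_{x\sim\pi_0}\|\Delta_a(x)\|^2\Big)^{1/2}\le\sqrt{2K^kJ}.\end{aligned}$$
The last line uses Jensen's inequality and $\pi\ge\pi_0/2$.

For the second expectation, note that $\pi(c)\ge K^{-(k+1)}$ for every $c\in\mathcal C$. Hence
$$\mathbb E_a\Lambda(\Delta_a)\le\Big(\frac kK\,K^{k+1}J\Big)^{1/2}=\sqrt{kK^kJ}.$$
The claim follows from $4\sqrt2+1\le7$. $\square$

**Proof of Lemma 5.**

*Exchanging minimum and maximum.* Change variables to $\omega(x,o,a):=\pi(x)\theta(x,o,a)$. The pairs $(\pi,\omega)$ form a polytope, defined by the simplex constraints on $\pi$ and by $-\pi(x)\ln4\le\omega(x,o,a)\le0$.

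The function $-\sigma_{q,\theta}(x,o,a)$ is convex and bounded in $\theta$. Hence its perspective $-\pi(x)\sigma_{q,\theta}(x,o,a)$ is convex and continuous in $(\pi,\omega)$, and so is $\Phi_q$.

For fixed $a$, the function $\Phi_q$ is affine in $(G,y)$. The maximum can thus be restricted to the finitely many vertices of the polytopes $\mathcal S_a$. By the minimax theorem for convex-concave functions on compact convex sets, it suffices to find a good response to each mixture of these vertices. By affinity and the convexity of $\mathcal S_a$, such a mixture is equivalent to a distribution $\nu$ on $\mathcal X$ with one scenario $(G_a,y_a)\in\mathcal S_a$ for each $a$. When $\nu(a)=0$, choose this scenario arbitrarily.

*Responding to a mixture.* Take $\pi$, $\bar G$ and $J$ from Lemma 4, and set
$$\theta(x,o,a):=\ln\big(k\,P_{G_a}(o\mid x)\big)\in[-\ln4,0].$$
Fix $x$, and abbreviate $P_a:=P_{G_a}(\cdot\mid x)$. Let $P_q:=\sum_aq(a)P_a$, and let $\bar P:=\sum_a\nu(a)P_a=P_{\bar G}(\cdot\mid x)$. The score equals $\ln(P_a(o)/P_q(o))$. Therefore
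$$\begin{aligned}\mathbb E_{a\sim\nu}\mathbb E_{o\sim P_a}\sigma_{q,\theta}(x,o,a)&=\mathbb E_a\mathrm{KL}(P_a\|\bar P)+\mathrm{KL}(\bar P\|P_q)\\&\ge\frac1{2k}\,\mathbb E_a\|G_a(x)-\bar G(x)\|^2,\end{aligned}$$
where we applied Pinsker's inequality to the bit $b$ for each value of $j$.

Since $W$ is linear in $G$, Lemma 4 gives
$$\mathbb E_{a\sim\nu}\Phi_q\le\frac{15k}K+7\sqrt{kK^kJ}-\frac J{2k\eta}\le\frac{15k}K+\frac{49}2\,\eta k^2K^k\le\frac{24k}K.$$

*Computation.* The function $(\pi,\omega)\mapsto\max\Phi_q$ is convex, and its domain has dimension and diameter $\mathrm{poly}(|\mathcal X|)$. Its value and a subgradient are found by solving one linear program over each $\mathcal S_a$. Since $\theta$ is bounded, the entries of this subgradient are $O(k+1/\eta)$. Projected subgradient descent thus reaches accuracy $k/K$ in $\mathrm{poly}(|\mathcal X|)$ steps. $\square$

**Proof of Theorem 1.** If $K=1$, then $(T/\ln T)^{1/(k+2)}<2$, and the stated bound exceeds the trivial bound $2kT$. Assume $K\ge2$. Then
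$$|\mathcal X|=(K^2+1)^k\le K^{3k}\le T^3,$$
and the running time follows from Lemma 5.

Fix $x^*\in[0,1]^k$, and let $a\in\mathcal X$ be as in Lemma 2. Note that $a$ does not depend on $t$. Given the past, the signal $o_t$ has law $P_{G_t}(\cdot\mid x_t)$. Lemmas 2 and 5 therefore give
$$\mathbb E\big[U_t(x^*)-U_t(x_t)\big]\le\frac{29k}K+\frac1\eta\,\mathbb E\ln\frac{q_{t+1}(a)}{q_t(a)}.$$
The logarithms telescope to at most $\ln|\mathcal X|\le3\ln T$. Using $K^{k+2}\ln T\le T$, we conclude that
$$R_T\le\frac{29kT}K+9kK^{k+1}\ln T\le\frac{38kT}K.$$
The theorem follows from $K\ge\frac12(T/\ln T)^{1/(k+2)}$. $\square$

**Proof of Theorem 2.** In this proof, set
$$K:=(kT)^{1/(k+2)}\ge16\sqrt k,\qquad r:=\frac{\sqrt k}{34K},\qquad\alpha:=\frac{1-\lambda}8.$$

*A flat instance.* For $s\in\mathbb R$, let $g(s):=\frac14\max\{s,1/2\}^{\lambda-1}$. This function is continuous and nonincreasing. It takes values in $[1/4,1/2]$ on $[0,1]$, and it satisfies $g'\le-2\alpha$ on $(1/2,1)$. The function
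$$w(s):=sg(s)-\lambda\int_0^sg$$
has derivative $sg'(s)+(1-\lambda)g(s)$. Hence $w$ is increasing on $[0,1/2]$ and constant on $[1/2,1]$.

*Bumps.* Let $c_1,\dots,c_M$ be a maximal $2r$-separated subset of $[5/8,7/8]^k$. The balls of radius $2r$ around these points cover that cube, and the unit ball has volume at most $(2\pi e/k)^{k/2}$. Therefore
$$M\ge\Big(\frac{\sqrt k}{8r\sqrt{2\pi e}}\Big)^k\ge K^k\ge16.$$
The open balls $B_i$ of radius $r$ around the points $c_i$ are disjoint, and their closures lie in $(1/2,1)^k$. Define
$$\psi(x):=-\frac{\sum_jx_j}{50\sqrt k}\,\big(1-\|x\|^2\big)_+^3,\qquad\varphi_i(x):=\alpha r^2\,\psi\Big(\frac{x-c_i}r\Big),\qquad\varphi_0:=0.$$
The function $\psi$ is $C^2$, with $\|\nabla\psi\|\le7/50$ and $\|\nabla^2\psi\|_{\mathrm{op}}\le42/50$. Hence $\|\nabla\varphi_i\|\le\alpha r$ and $\|\nabla^2\varphi_i\|_{\mathrm{op}}\le\alpha$.

*Individuals.* In instance $i\in\{0,\dots,M\}$, an individual has a type $\xi\in[1/2,3/2]^k$. Its coordinates are independent, with density $2\cos^2(\pi(\xi_j-1))$ and mean $1$. Let
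$$V_\xi(x):=-\sum_j\xi_j\int_0^{x_j}g+\varphi_i(x),\qquad u_\xi(y):=\min_{x\in[-1,2]^k}\{V_\xi(x)+\langle x,y\rangle\}.$$
The first term of $V_\xi$ is convex, and its Hessian is at least $\alpha I$ on $(1/2,1)^k$, which contains the support of $\varphi_i$. Thus $V_\xi$ is convex and $C^1$. The utility $u_\xi$ is concave and continuous.

For $x\in[0,1]^k$, we have $u_\xi(y)-\langle x,y\rangle\le V_\xi(x)$, with equality exactly when $y=-\nabla V_\xi(x)$. This bundle has coordinates
$$G_j(x)=\xi_jg(x_j)-\partial_j\varphi_i(x)\in[0,1].$$
So it is the unique demand, and private welfare equals $V_\xi(x)$. Expected social welfare is
$$U^i(x)=\sum_jw(x_j)-\langle x,\nabla\varphi_i(x)\rangle+\lambda\varphi_i(x).$$
For $i\ge1$, we have $U^i\le kw(1)$ outside $B_i$. At the center,
$$U^i(c_i)-kw(1)\ge\frac{\alpha r\sqrt k}{100}=\frac{(1-\lambda)k}{27200\,K}=:\gamma.$$
Thus, in instance $i$, every round played outside $B_i$ has regret at least $\gamma$.

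*Indistinguishability.* Outside $B_i$, instances $0$ and $i$ give the same law to the observed bundle. Inside $B_i$, the vector $(G_j(x)/g(x_j))_j$ has the law of $\xi$ in instance $0$. In instance $i$, this law is shifted by a vector $\delta$ with $\|\delta\|\le4\alpha r\le r/2$.

Let $f$ be the square root of the density of $\xi_j$. It is absolutely continuous, with $\int(f')^2=\pi^2$, so
$$\int\big(f(s+\delta_j)-f(s)\big)^2\,ds\le\pi^2\delta_j^2.$$
Hence the Hellinger affinity of the two laws of one observation is at least $1-\pi^2\|\delta\|^2/2\ge1-H$, where $H:=\pi^2r^2/8$.

Let $N_i$ be the number of rounds played in $B_i$. Since the balls are disjoint, some $i\ge1$ has $\mathbb E_0N_i\le T/K^k$. Let $n_0:=\lfloor8T/K^k\rfloor\le T/2$. By Markov's inequality, $\mathbb P_0(N_i\le n_0)\ge7/8$.

Stop the interaction just before the outcome of visit number $n_0+1$ to $B_i$ is revealed. The stopped transcript determines whether $N_i\le n_0$, and it contains at most $n_0$ observations whose laws differ. By backward induction on the rounds, its laws under the two instances have affinity at least $(1-H)^{n_0}\ge1-n_0H$. Moreover,
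$$n_0H\le\frac{\pi^2kT}{34^2K^{k+2}}=\frac{\pi^2}{1156}.$$
Their total variation distance is thus at most $\sqrt{2n_0H}<1/4$, which gives $\mathbb P_i(N_i\le T/2)\ge5/8$.

In instance $i$, we therefore have $R_T\ge\frac5{16}\gamma T$. The theorem follows from $K\le\frac32T^{1/(k+2)}$. $\square$

## D Proofs Omitted from Section 6

**Proof of Theorem 3.** Let $V:=\mathbb E\,v_t$ and $\mathrm{gap}(x):=\sup U-U(x)$. The function $\mathrm{gap}$ is convex and takes values in $[0,2k]$.

The map $\tau\mapsto v_t(c_\ell+\tau(x-c_\ell))$ is convex and Lipschitz. By (1), it has subgradient $-\langle x-c_\ell,G_t(c_\ell+\tau(x-c_\ell))\rangle$ at $\tau$. Integrating over $\tau$ shows that, given the past and the query $x$,
$$\mathbb E\big[-\langle x-c_\ell,y'\rangle\big]=V(x)-V(c_\ell),\qquad\text{and so}\qquad\mathbb E[Z]=U(x)-\lambda V(c_\ell).$$
Since $Z\in[-k,2k]$, the value returned to $\mathfrak A$ lies in $[0,1]$. Within an epoch, its mean is $\mathrm{gap}(x)/(3k)$ plus a constant.

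By Fact 1, the expected sum of the gaps of the queries in epoch $\ell$ is at most $Q\,2^{\ell/2}$, where $Q=\mathrm{poly}(k,\ln(2T))$. By convexity, $\mathbb E\,\mathrm{gap}(c_\ell)\le Q\,2^{-(\ell-1)/2}$ for $\ell\ge1$.

Again by convexity, the probe associated with a query $x$ has gap at most $\mathrm{gap}(x)+\mathrm{gap}(c_\ell)$. Hence epoch $\ell\ge1$ has expected regret at most
$$2Q\,2^{\ell/2}+2^\ell\,Q\,2^{-(\ell-1)/2}\le4Q\,2^{\ell/2}.$$
Epoch $0$ has regret at most $4k$. Truncating the last epoch can only lower the regret, because gaps are nonnegative. Summing over $\ell\le\log_2T$ gives $R_T=O(k+Q\sqrt T)$. $\square$
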